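# Exact phase diagram of non-Hermitian fermionic superfluidity on a honeycomb lattice: Van Hove corners and a second energetically stable superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-Hermitian BCS theory of the half-filled honeycomb lattice with two-body loss exactly. The gap equation has at most one solution, and the boundary of the normal state consists of two convex arcs. The cusp previously found numerically is a right-angle corner in the complex interaction plane, located at $\gamma=\sqrt2\,U_1=64\pi^3t/[3\Gamma(1/8)^2\Gamma(3/8)^2]$. The corner belongs to a thin, previously unreported region with negative real condensation energy, which extends below the Hermitian critical attraction. For a general density of states diverging as $|\epsilon-\epsilon_v|^{-\nu}$, the opening angle is $\pi|1/2-\nu|$, and for $\nu\ge1/2$ the superfluid solution reaches zero coupling. We also prove that the honeycomb corner survives weak doping, and we obtain its shift and angle.

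*Introduction.*—Ultracold atoms allow the interaction and the lattice geometry of a Fermi gas to be chosen almost at will [1]. Both lattice superfluids [2] and honeycomb bands [3] have been realized. Two-body loss can be added by photoassociation [4], and the evolution conditioned on the absence of loss events is then generated by a non-Hermitian (NH) Hamiltonian [5].

The NH BCS theory of this situation was introduced in Ref. [6] and has been extended to the BCS-BEC crossover, Dirac fermions and flat bands [7–9]. For a constant density of states (DOS), its phase boundary is a semicircle [10]. On the honeycomb lattice, Takemori, Yamamoto and Koga [11] found numerically that the boundary has a cusp where exceptional lines (ELs) meet the van Hove singularity (VHS). They later found related features on hypercubic lattices [12]. Reference [11] regarded a formula near the cusp as difficult to obtain, expected the cusp to persist for other bands and fillings, and asked about higher-order VHSs. To our knowledge, these questions have remained open.

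In this Letter, we answer them. We determine the honeycomb phase diagram in closed form, and find that the phase adjoining the cusp differs from the one reported. We then derive a law that relates the singularity of the DOS to the shape of the boundary, and treat weak doping. All phase diagrams refer to the NH BCS mean-field theory, as in Refs. [6,11,12]. The proofs are given in the Supplemental Material (Secs. S1–S5).

*Model.*—We consider

$$H_{\rm eff}=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})-U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad U=U_1+\frac{i\gamma}{2},$$

with attraction $U_1>0$, loss rate $\gamma\ge0$ and $t=1$. The bands are $\pm|\epsilon_{\boldsymbol k}|$ with $|\epsilon_{\boldsymbol k}|=|1+e^{ik_1}+e^{ik_2}|$. We write $\langle\cdot\rangle$ for the average over the normalized DOS $D(\epsilon)$. At half filling, the gap equation and the condensation energy per site are [11]

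$$\frac2U=\Phi\equiv\Big\langle\frac1E\Big\rangle,\qquad \mathcal E=\frac{\Delta^2}{U}-\langle E-|\epsilon|\rangle,\qquad E=\sqrt{\epsilon^2+\Delta^2}.\tag{1}$$

A superfluid solution has ${\rm Re}\,E>0$ throughout the band. Up to the sign of $\Delta$, this means ${\rm Re}\,\Delta>0$. The state is normal if no such solution exists. Following Ref. [11], we call a solution stable if ${\rm Re}\,\mathcal E<0$, and a dissipation-induced superfluid (DS) if ${\rm Re}\,\mathcal E>0$.

*Exact solution of the NH gap equation.*—Put $w=-i\Delta$, so that ${\rm Im}\,w<0$. For uniformly distributed angles,

$$\cos q_1+\cos q_2+\cos q_3={\rm Re}\big[e^{iq_1}(1+e^{i(q_2-q_1)}+e^{i(q_3-q_1)})\big]$$

has the distribution of $|\epsilon_{\boldsymbol k}|\cos\vartheta$, with $\vartheta$ uniform and independent of $\boldsymbol k$. The average of $(w-|\epsilon|\cos\vartheta)^{-1}$ over $\vartheta$ is $i/E$. Therefore

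$$\frac2U=\Phi(w)=-iG(w),\qquad G(w)=\int\frac{d^3q}{(2\pi)^3}\frac{1}{w-\sum_{j=1}^3\cos q_j}.\tag{2}$$

The honeycomb gap equation is thus governed by the Green function of the simple cubic lattice. This relation between the two lattices is known in the theory of random walks [13,14], and the same angular average was recently used for two lossy fermions [15]. Joyce's evaluation of $G$ in the cut plane [17] reads

$$wG=\frac{1-9\xi^4}{(1-\xi)^3(1+3\xi)}\Big[\frac{2K(k)}{\pi}\Big]^2,\qquad k^2=\frac{16\xi^3}{(1-\xi)^3(1+3\xi)},\tag{3}$$

where $\xi=(1-\sqrt{1-w^{-2}})^{1/2}(1+\sqrt{1-9w^{-2}})^{-1/2}$ and $K$ is the complete elliptic integral. We use three known values [18–20]:

$$\Phi_0\equiv\Phi(0)=\frac{3\cdot2^{1/3}\Gamma(1/3)^6}{16\pi^4},\qquad \Phi_P\equiv\Phi(1)=(\sqrt2-i)g,\qquad \Phi(3)=-\frac{iW}{3}.\tag{4}$$

Here $\Phi_0\simeq0.896441$, $g=\Gamma(1/8)^2\Gamma(3/8)^2/(16\pi^3)\simeq0.642882$, and $W\simeq1.516386$ is Watson's integral.

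*Superfluid phase transitions.*—Our first result is that $\Delta\mapsto U$ is one-to-one (Sec. S3). The superfluid solution is therefore unique. It exists precisely on the large-$|U|$ side of the curve

$$U(\delta)=\frac{2}{\Phi(\delta-i0)},\qquad 0\le\delta\le3,\tag{5}$$

on which $\Delta=i\delta$ and the ELs lie at $|\epsilon_{\boldsymbol k}|=\delta$. The loss rate increases strictly along this curve. The curve consists of two strictly convex arcs, with the following end points.

| ELs at | $\delta$ | $U_1$ | $\gamma$ |
|---|---|---|---|
| Dirac points | 0 | $U_c=2/\Phi_0\simeq2.231$ | 0 |
| VHS (point P) | 1 | $U_{1P}=2\sqrt2/(3g)\simeq1.467$ | $\gamma_P=4/(3g)\simeq2.074$ |
| band edge | 3 | 0 | $12/W\simeq7.914$ |

The arcs meet at P at a right angle in the complex $U$ plane, with slopes $d\gamma/dU_1=-1/\sqrt2$ and $4\sqrt2$. On the lower arc, $U_1$ decreases. On the upper arc, it rises to a single maximum $U_r<3/W<U_c$ and then falls to zero.

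This fixes the number of transitions as $\gamma$ increases at fixed $U_1$. For $U_{1P}<U_1<U_r$ the normal boundary is crossed exactly three times. For $U_1<U_{1P}$ or $U_r<U_1<U_c$ it is crossed once, and for $U_1>U_c$ never. The reentrant window opens with width $(9/\sqrt2)(U_1-U_{1P})$. This explains the narrow window seen at $U_1=1.5$, $\gamma\approx2$ in Ref. [11].

The condensation energy also has a closed form (Sec. S4):

$$\mathcal E=\frac{(w^2-1)(w^2-9)\,\Phi'(w)^2}{2\Phi}-\Phi+\Phi_0+\frac{6}{\pi^2\Phi_0}.\tag{6}$$

At the corner,

$$\mathcal E_P=\Phi_0+\frac{6}{\pi^2\Phi_0}-\sqrt2\Big(g+\frac{3}{\pi^2g}\Big)+i\Big(g-\frac3{\pi^2g}\Big)\simeq-0.0032+0.170\,i.\tag{7}$$

The real part is negative, whereas Ref. [11] placed P on the boundary between the normal and DS states. In fact, **the stable region has exactly two connected components for $\gamma>0$**. One is the conventional superfluid. The other is a pocket that runs along the entire lower arc, includes the tip at P, and ends at a point of the upper arc. The DS region separates the two. By the criterion of Refs. [6,11], loss thus produces a stable superfluid at attractions where the Hermitian system is normal. The pocket is easy to miss, since linearization at P gives it an extent of only about $0.01$ in $U$.

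This stability is not a variational statement. Moreover, ${\rm Im}\,\mathcal E_P>0$, while every eigenvalue of the reduced pairing Hamiltonian $H_{\rm kin}-(U/N)B^\dagger B$, with $B=\sum_ic_{i\downarrow}c_{i\uparrow}$, has imaginary part $-(\gamma/2N)\|B\psi\|^2\le0$ for its normalized eigenvector $\psi$. Near P, the mean-field energy therefore cannot approximate an eigenvalue of that Hamiltonian. For the Hubbard interaction, Ref. [11] expected the Hartree energy $-U/4$ to restore the decaying sign. We confirm this: ${\rm Im}(\mathcal E-U/4)<0$ for every solution with $\gamma>0$ (Sec. S4).

*Origin of the corner: A general law for VHSs.*—Let $D$ be any even normalized DOS which, near some $\epsilon_v>0$, has the form

$$D(\epsilon_v+x)=A_\pm|x|^{-\nu}+D_v+O(|x|^{\eta-\nu})\qquad(x\gtrless0).\tag{8}$$

Here $\eta>0$, $-1/2\le\nu<1$, and $A_\pm$ are not both zero. For $\nu=0$ we require $A_+\ne A_-$. We show in Sec. S1 that the solutions with $\Delta$ near $i\epsilon_v$ fill a wedge in the complex $U$ plane with opening angle

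$$\Theta=\pi\,|1/2-\nu|.\tag{9}$$

The tip is at nonzero $U$ for $\nu<1/2$, and at $U=0$ for $\nu\ge1/2$. A logarithmic VHS acts as $\nu=0$.

| Singularity | $\nu$ | $\Theta$ |
|---|---|---|
| three-dimensional VHS | $-1/2$ | $180^\circ$ (no corner) |
| two-dimensional saddle or band edge | 0 | $90^\circ$ |
| higher-order saddle $k_y^2-k_x^4$ [21] | $1/4$ | $45^\circ$ |
| monkey saddle [22] | $1/3$ | $30^\circ$ |
| one-dimensional band edge | $1/2$ | $0$, tip at $U=0$ |

A cusp in the strict sense occurs only at $\nu=1/2$. In particular, the feature described as a small cusp for the cubic lattice [12] has a continuous tangent. For $\nu\ge1/2$, solutions exist at arbitrarily small $|U|$, even in a semimetal whose Hermitian limit has $U_c>0$.

Equation (9) describes one branch of solutions. It gives the shape of the normal boundary whenever no other branch covers the tip. For the honeycomb lattice, this is guaranteed by uniqueness.

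*Away from half filling.*—At density $n\ne1$, the chemical potential is complex, and

$$\frac2U=\Big\langle\frac1E\Big\rangle,\qquad n-1=-\Big\langle\frac{\epsilon-\mu}{E}\Big\rangle,\qquad E=\sqrt{(\epsilon-\mu)^2+\Delta^2}.\tag{10}$$

For small $|n-1|$, the honeycomb solutions near P with ${\rm Re}\,E>0$ throughout the band again fill a wedge (Sec. S5). Its tip and opening angle are

$$\frac{2}{U_P(n)}=\Phi_P-|n-1|+O\big((n-1)^2\big),\tag{11}$$

$$\Theta(n)=\frac\pi2-\Big(\frac1{3g}+\frac{\pi^2g}{18}\Big)|n-1|+O\big((n-1)^2\big).\tag{12}$$

The coefficient in Eq. (12) is approximately $0.871$, so doping sharpens the corner. It also separates the ELs of the two bands. Each edge of the wedge has ELs in only one band, and both sets are present at the tip. We make no claim about solutions for which ${\rm Re}\,E$ vanishes inside the band.

*Towards experimental realization.*—The ramp protocol proposed in Ref. [11] can be directed at these predictions. The ratio $\gamma_P/U_{1P}=\sqrt2$ does not require a calibration of $t$. The slopes at P and the shift $-|n-1|/(2t)$ of $1/U_P$ contain no adjustable parameters. The stable pocket would be much harder to resolve, and its fate beyond mean-field theory is open.

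*Conclusion.*—We have obtained the NH BCS phase diagram of the half-filled honeycomb lattice exactly. The solution establishes uniqueness, locates the cusp, counts the reentrant transitions and reveals a second stable region. The cusp is one case of the law (9), and it persists under weak doping. Strong doping and fluctuations in the full Hubbard model remain for future work.

---

# Supplemental Material

## S1. The gap equation near a singularity of the DOS

For ${\rm Im}\,w<0$, with principal roots,

$$\Phi(w)=2\int_0^\infty\frac{D(\epsilon)\,d\epsilon}{\sqrt{\epsilon-w}\sqrt{\epsilon+w}}.$$

Put $\zeta=\epsilon_v-w$, so that ${\rm Im}\,\zeta>0$. The region $|\epsilon-\epsilon_v|>r$ contributes a function analytic at $\zeta=0$. In the remaining region, $2/\sqrt{\epsilon+w}=\sqrt{2/\epsilon_v}+O(|x|+|\zeta|)$. The leading singularity is therefore that of

$$\sqrt{2/\epsilon_v}\int_{-r}^rD(\epsilon_v+x)(x+\zeta)^{-1/2}dx.$$

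The constant $D_v$ gives an analytic term. To bound the remainder in Eq. (8), split the integral at $|x|=2|\zeta|$. For $|x|>2|\zeta|$ use

$$|(x+\zeta)^{-1/2}-(x+i0)^{-1/2}|\le{\rm const}\,|\zeta||x|^{-3/2}.$$

After decreasing $\eta$ if necessary, the remainder contributes a constant plus $O(|\zeta|^{1/2-\nu+\eta}+|\zeta|)$, uniformly in $\arg\zeta$. The $O(|\zeta|)$ correction to the prefactor is also of lower order than the terms found below.

For $1/2<\nu<1$, Euler's beta integral gives

$$\int_0^\infty x^{-\nu}(x+\zeta)^{-1/2}dx={\rm B}(1-\nu,\nu-\tfrac12)\,\zeta^{1/2-\nu}.$$

For $|\nu|<1/2$, the same formula holds after subtracting the integrand at $\zeta=0$. On the side $x<0$, the identity $(\zeta-|x|)^{-1/2}=-i(|x|+e^{-i\pi}\zeta)^{-1/2}$ produces an extra factor $-e^{i\pi\nu}$. At $\nu=\pm1/2$ the integrals over $[0,r]$ are elementary. Hence

$$\Phi-\Phi_v\sim\sqrt{\frac{2}{\epsilon_v}}\,(A_+-e^{i\pi\nu}A_-)\times\begin{cases}{\rm B}(1-\nu,\nu-\frac12)\,\zeta^{1/2-\nu},&\nu\ne\pm\frac12,\\ \ln(1/\zeta),&\nu=\frac12,\\ \frac12\zeta\ln\zeta,&\nu=-\frac12,\end{cases}\tag{S1}$$

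where $\Phi_v=\Phi(\epsilon_v)$ for $\nu<1/2$, and $\Phi_v=0$ otherwise. The prefactor is nonzero under our assumptions.

For a logarithm, $D=-A\ln|x|+D_v+O(|x|^\eta)$, write $\ln|x|=\ln(x+i0)-i\pi\mathbf 1_{x<0}$. The first term gives an analytic contribution, as one sees by moving the contour into the upper half plane. Equation (S1) then applies with $\nu=0$, $A_+=0$ and $A_-=i\pi A$.

The boundary values on the real axis are

$${\rm Re}\,\Phi(\delta)=\int_{|\epsilon|>\delta}\frac{D\,d\epsilon}{\sqrt{\epsilon^2-\delta^2}},\qquad-{\rm Im}\,\Phi(\delta)=\int_{|\epsilon|<\delta}\frac{D\,d\epsilon}{\sqrt{\delta^2-\epsilon^2}}.\tag{S2}$$

These cannot both vanish, so $\Phi_v\ne0$ for $\nu<1/2$. Thus $U-2/\Phi_v\propto\zeta^{1/2-\nu}$ to leading order for $|\nu|<1/2$, and $U\propto\zeta^{\nu-1/2}$ for $\nu>1/2$.

Since $0<\arg\zeta<\pi$, a small half disk is mapped onto a region whose edges meet at the angle (9). By Rouché's theorem, the image contains the tip of every strictly smaller sector. The functions $1/\ln(1/\zeta)$ and $\zeta\ln\zeta$ give the limiting angles $0$ and $\pi$.

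## S2. The differential equation and local expansions

Let $R=(w^2-1)(w^2-9)$ and $Q=w^2-2$. Joyce showed that $G$ is the square of a Heun function up to an elementary factor [16,14]. In our variables, $y=\sqrt\Phi$ satisfies

$$Ry''+\tfrac12R'y'+\tfrac14Qy=0.\tag{S3}$$

The exponents at $w=\pm1,\pm3$ are $0$ and $1/2$. Hence $\Phi$ is continuous on the closed lower half plane, with convergent square-root expansions at these points. It is analytic at all other real points.

The honeycomb DOS [23] satisfies $D\simeq|\epsilon|/(\sqrt3\pi)$ near $0$, $D\simeq-(3/4\pi^2)\ln|\epsilon-1|$ near $1$, and $D(3^-)=\sqrt3/(4\pi)$. Equations (S1) and (S2) give

$$\begin{aligned}\Phi&=\Phi_0-icw+O(w^2),&c&=2/(\sqrt3\pi),\\ \Phi&=\Phi_P-\kappa\sqrt{w-1}+\lambda(w-1)+\cdots,&\kappa&=3/(\sqrt2\pi),\\ \Phi&=-iW/3+(\kappa/3)\sqrt{3-w}+\cdots.\end{aligned}\tag{S4}$$

Inserting $y=y_0+y_1\sqrt{w-1}+y_2(w-1)+\cdots$ into Eq. (S3) gives $y_2=-y_0/32$. Therefore

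$$\lambda=\frac{\kappa^2}{4\Phi_P}-\frac{\Phi_P}{16}=\frac{\kappa^2}{12g}(\sqrt2+i)-\frac g{16}(\sqrt2-i)\simeq0.027+0.099\,i.\tag{S5}$$

The value of $\Phi_P$ in Eq. (4) can be checked from Eq. (3). At $w=1-i0$ one has $\xi=1/(\sqrt2-i)$ and $k^2=-2-2\sqrt2$, and the algebraic prefactor is $(1+\sqrt2)(1+\sqrt2i)/\sqrt2$. The imaginary-modulus transformation gives $K(k)=(2-\sqrt2)K(\sqrt2-1)$. The singular value [24]

$$K(\sqrt2-1)=\frac{(\sqrt2+1)^{1/2}\,\Gamma(1/8)\Gamma(3/8)}{2^{13/4}\sqrt\pi}$$

then yields $G(1-i0)=(1+\sqrt2i)g$.

## S3. The phase boundary and uniqueness of the solution

On each of the intervals $0<\delta<1$ and $1<\delta<3$, let $\sigma={\rm sgn}\,R$. A dot denotes $d/ds$, where $ds=d\delta/\sqrt{|R|}$. Equation (S3) and $\Phi=y^2$ give

$$\ddot y=-\tfrac14\sigma Qy,\qquad\sigma\dddot\Phi+Q\dot\Phi+\tfrac12\dot Q\Phi=0.\tag{S6}$$

By Eq. (S4), the end-point derivatives are

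$$\pi\dot\Phi=-i\sqrt{12},\quad-i\sqrt{18},\quad-\sqrt{18},\quad-\sqrt6\qquad\text{at }\delta=0,\ 1^-,\ 1^+,\ 3^-.\tag{S7}$$

**Monotonicity.** We claim that ${\rm Re}\,\Phi$ and $-{\rm Im}\,\Phi$ both increase strictly on $(0,1)$ and decrease strictly on $(1,3)$. Let $X$ be either function. It is positive by Eq. (S2), so $f=\sigma\dot X$ obeys

$$-\ddot f-\sigma Qf=\tfrac12\dot QX>0.$$

By Eq. (S7), $f\ge0$ at the end points. On $(0,1)$ we have $\sigma Q<0$. On $(1,3)$ we have $\sigma Q\le1$, and the length in $s$ is at most

$$\int_1^3\frac{d\delta}{\sqrt{8(\delta-1)(3-\delta)}}=\frac{\pi}{\sqrt8}<\pi.$$

In both cases the lowest Dirichlet eigenvalue of $-\partial_s^2-\sigma Q$ is positive. The maximum principle therefore gives $f>0$, proving the claim. In particular, $|\Phi|^2\le3g^2$ on $[0,3]$.

**The phase of $U$.** Write $\Phi=he^{-i\theta}$, so that $\theta=\arg U$. Since Eq. (S6) has real coefficients, the Wronskian ${\rm Im}(\bar y\dot y)$ is constant on each interval. Thus

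$$C\equiv h\dot\theta=-2\,{\rm Im}(\bar y\dot y)=-{\rm Im}(e^{i\theta}\dot\Phi)$$

is constant. Using $\theta(0)=0$ and $\theta(3)=\pi/2$ in Eq. (S7), we find $C=\sqrt{12}/\pi$ on the first interval and $C=\sqrt6/\pi$ on the second. Hence $\theta$ increases strictly from $0$ to $\pi/2$.

Evaluating the same constants at $\delta=1^\mp$ gives $\cos\theta_P=\sqrt{2/3}$ and $\sin\theta_P=\sqrt{1/3}$. This derives $\gamma_P=\sqrt2U_{1P}$ independently of Eq. (4).

**Uniqueness.** For $\delta\ge3$, $\Phi=-iG$ with $G$ decreasing from $W/3$ to $0$. Also, $\Phi(-\bar w)=\overline{\Phi(w)}$. The image of the real axis, including infinity, is therefore a simple closed curve. It consists of a polar graph over $|\theta|\le\pi/2$ and a segment of the imaginary axis.

By the argument principle, $\Phi$ maps the lower half plane bijectively onto the interior of this curve. Inverting, $U=2/\Phi$ takes each value beyond the curve (5) exactly once, and takes no other value with $U_1>0$, $\gamma\ge0$. The quadrant ${\rm Re}\,\Delta,{\rm Im}\,\Delta>0$ corresponds to $\gamma>0$.

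**Convexity.** From $U=2y^{-2}$,

$$\frac{d}{ds}\arg\dot U={\rm Im}\Big(\frac{\ddot y}{\dot y}-\frac{3\dot y}{y}\Big)=\frac C2\Big(\frac3h-\frac{\sigma Q}{4|\dot y|^2}\Big).$$

This is positive on $(0,1)$, where $\sigma Q<0$. On $(1,3)$, use $\sigma Q\le1$ and $|\dot y|^2\ge C^2/(4h)$. The bracket is then at least $3/h-h/C^2$, which is positive because $h^2\le3g^2<18/\pi^2=3C^2$.

Now $\arg\dot U=\arg(-\dot\Phi)+2\theta$, and monotonicity confines $\dot\Phi$ to one quadrant on each interval, so no additional winding occurs. By Eq. (S7), the tangent turns from $\pi/2$ to $\pi/2+2\theta_P$ on the lower arc. It turns from $2\theta_P$ to $\pi$ on the upper arc.

Since $\tan2\theta_P=2\sqrt2$, this gives the right angle, the two slopes, the monotonicity of $\gamma$ and the single maximum $U_r$. Finally, on the upper arc,

$$U_1=\frac{2\,{\rm Re}\,\Phi}{|\Phi|^2}\le\frac1{|{\rm Im}\,\Phi|}<\frac3W.$$

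## S4. The condensation energy

Substituting $U=2/\Phi$ into Eq. (1), and using $d\langle E\rangle=\Delta\Phi\,d\Delta$, gives

$$d\mathcal E=\tfrac12\Delta^2d\Phi=-\tfrac12w^2d\Phi.\tag{S8}$$

By Eq. (S3), $(2Ry'^2-y^2)'=-(Q+2)yy'=-\frac12w^2\Phi'$. Together with $\mathcal E(0)=0$ and Eq. (S4), this proves Eq. (6). Equation (7) follows because $R\Phi'^2\to-4\kappa^2$ at P.

**Components of the stable region.** The function ${\rm Re}\,\mathcal E$ is harmonic in the quadrant ${\rm Re}\,\Delta,{\rm Im}\,\Delta>0$ and continuous on its closure. At infinity, $\mathcal E=-\Delta/2+\langle|\epsilon|\rangle+O(1/|\Delta|)$. Equation (S8) and Sec. S3 determine its boundary signs:

- For real $\Delta>0$, it is negative.
- For $\Delta=i\delta$, it decreases from zero on $(0,1)$, increases on $(1,3)$, and equals $\langle|\epsilon|\rangle>0$ for $\delta\ge3$.

It therefore has one zero $\delta_s\in(1,3)$ on the positive imaginary axis, and is negative on $(0,\delta_s)$. The sign of ${\rm Re}\,\mathcal E_P$ thus does not depend on evaluating Eq. (7).

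Every component of $\{{\rm Re}\,\mathcal E\neq0\}$ must adjoin a boundary point of the same sign. Otherwise, the function equal to $|{\rm Re}\,\mathcal E|$ on that component and zero elsewhere would be subharmonic, vanish on the boundary and grow at most linearly. The Phragmén–Lindelöf principle for a quadrant would force it to vanish. Consequently, there is exactly one positive component, and there are at most two negative ones.

Near the origin, $\mathcal E\simeq-c\Delta^3/6$, which is positive on the ray $\arg\Delta=\pi/3$. The positive component therefore contains a path from $0$ to a point $i\delta$ with $\delta>\delta_s$. This path separates the segment $(0,i\delta_s)$ from the real axis, so there are exactly two negative components. The bijection of Sec. S3 transfers this result to the $U$ plane.

**The Hartree term.** On $\Delta=i\delta$, let $X=-{\rm Im}\,\Phi$, so that ${\rm Im}\,\mathcal E=\frac12\int_0^\delta\delta'^2\,dX$. For $\delta\le1$, the ratio ${\rm Im}\,\mathcal E/X$ is a running average of an increasing function. Hence

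$$\frac{{\rm Im}\,\mathcal E}{X}\le1-\frac{3}{\pi^2g^2}<0.27<\frac1{6g^2}\le\frac{1}{2h^2}=\frac{{\rm Im}\,U}{4X}.$$

For $\delta>1$, ${\rm Im}\,\mathcal E$ decreases while ${\rm Im}\,U$ increases. The harmonic function ${\rm Im}(\mathcal E-U/4)$ is therefore negative on the positive imaginary axis and zero on the real axis. It grows at most linearly, so it is negative throughout the quadrant.

## S5. The corner at weak doping

Put $m=n-1$, $p=-\mu-i\Delta$ and $q=\mu-i\Delta$. Then $E^2=(\epsilon+p)(\epsilon-q)$, and P corresponds to $p=q=1$.

Near this point, with ${\rm Re}\,\Delta\ge0$, the condition ${\rm Re}\,E>0$ on the whole band is equivalent to ${\rm Im}\,p<0$ and ${\rm Im}\,q<0$. If both inequalities hold, the two factors of $E^2$ lie in opposite half planes, so $E^2\notin(-\infty,0]$. Otherwise ${\rm Im}\,p\,{\rm Im}\,q\le0$. In that case ${\rm Im}\,E^2$ vanishes somewhere on $[-{\rm Re}\,p,{\rm Re}\,q]$, where ${\rm Re}\,E^2\le0$. Thus $u=\sqrt{p-1}$ and $v=\sqrt{q-1}$ must both lie in the open fourth quadrant.

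Near $\epsilon=1$, the DOS is $-a(\epsilon)\ln|\epsilon-1|+b(\epsilon)$ with $a$ and $b$ analytic [23]. The contour shift of Sec. S1 leaves a single nonanalytic contribution,

$$i\pi\int_{1-r}^1a(\epsilon)(\epsilon+p)^{-1/2}(\epsilon-q)^{-1/2}d\epsilon.$$

Expand its analytic factor in powers of $\epsilon-q$ and integrate term by term. The result is an analytic function of $(p,q)$ plus $v$ times another one. The same argument applies at $\epsilon=-1$ with $u$, and to the integral for $m$.

Hence $\Phi$ and $m$ are analytic in $(u,v)$, with no $uv$ term. Under $u\leftrightarrow v$, $\Phi$ is even and $m$ is odd. Differentiating the integrands in Eq. (10) gives $\partial_pm=\frac12(p+q)\partial_p\Phi$. Matching to Eq. (S4) at $u=v$, we obtain

$$\Phi=\Phi_P-\tfrac\kappa2(u+v)+\tfrac\lambda2(u^2+v^2)+O_3,\qquad m=\tfrac12(v-u)\big[\kappa-\lambda(u+v)+O_2\big],\tag{S9}$$

where $O_j$ denotes terms of order at least $j$ in $(u,v)$.

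By symmetry, take $m>0$. The implicit function theorem solves the second equation as

$$v=V(u)=u+\frac{2m}{\kappa}\Big[1+\frac\lambda\kappa\Big(2u+\frac{2m}\kappa\Big)+O(|u|^2+m^2)\Big].\tag{S10}$$

For small $u$ and $m$, we have ${\rm Re}\,V>{\rm Re}\,u$. By Eq. (S5), $\lambda$ lies in the open first quadrant. It follows from Eq. (S10) that ${\rm Im}\,V>0$ whenever ${\rm Re}\,u\ge0$ and ${\rm Im}\,u\ge0$. The four conditions on $u$ and $v$ therefore reduce to two:

$${\rm Re}\,u>0,\qquad{\rm Im}\,V(u)<0.$$

On the edge ${\rm Re}\,u=0$, $p$ is real and the ELs lie in the lower band. On the edge ${\rm Im}\,V=0$, $q$ is real and they lie in the upper band. These analytic arcs cross once, at $u=O(m^2)$ and $V=2m/\kappa+O(m^2)$. Substitution into Eq. (S9) gives Eq. (11).

At the crossing, $V'=1+4\lambda m/\kappa^2+O(m^2)$. The opening angle in the $u$ plane is therefore

$$\frac\pi2-\frac{4\,{\rm Im}\,\lambda}{\kappa^2}\,m+O(m^2).$$

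The map $u\mapsto2/\Phi(u,V(u))$ is conformal, since the derivative of $\Phi(u,V(u))$ is close to $-\kappa$. It preserves this angle, and Eq. (S5) gives Eq. (12).
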